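# Unified Description of Hadron Structure from Two to Any Number of Valence Quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the algebraic model of pseudoscalar mesons, the light-front wave function (LFWF) is fixed pointwise by the parton distribution amplitude (PDA). We extend this identity to any number $N$ of valence constituents, to arbitrary constituent masses and to all helicity components. The extension follows from an exact light-front projection of covariant vertices that depend on the constituent virtualities. Within this class, the identity holds if and only if the vertex is a homogeneous function, and the vertex is recovered from the PDA by an explicit derivative of order $N$. Generalized parton distributions in the DGLAP region, parton densities, form factors and impact-parameter distributions follow from the PDA. For general vertices with non-negative weight, the identity becomes a sharp inequality. Explicit results are given for mesons, $\Lambda_Q$ baryons, the nucleon and states of spin $N/2$.

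## 1. Introduction

Quantum chromodynamics binds quarks into hadrons at scales where perturbation theory cannot be used. Lattice simulations and continuum Dyson–Schwinger studies have taught us a good deal about PDAs. Less is known about the LFWFs, from which parton distribution functions (PDFs), elastic form factors and generalized parton distributions (GPDs) are built.

The algebraic model reviewed in Ref. [1], and introduced in Ref. [2], closes this gap for pseudoscalar mesons. For constituent masses $M_{1,2}$ and meson mass $m$, a special Bethe–Salpeter amplitude gives

$$
\psi(x,\mathbf k^2)=16\pi^2 f\,\frac{\nu\,\Lambda^{2\nu}(x)}{[\mathbf k^2+\Lambda^2(x)]^{\nu+1}}\,\phi(x),\qquad
\Lambda^2(x)=(1-x)M_1^2+xM_2^2-x(1-x)m^2 .
\tag{1}
$$

All distributions in Ref. [1] descend from this identity. It concerns two constituents, one Dirac structure and one helicity component. Baryons are left there for future work.

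The model has also been applied to $\eta$ and $\eta'$ [3]. Refs. [4,5] develop related models for the pion and heavy quarkonia. In particular, Ref. [4] includes both helicity components and a pseudovector amplitude. It derives an LFWF–PDA relation in the chiral limit and extends it to massive mesons by prescription.

For baryons, PDAs have been computed from quark–diquark amplitudes [6,7], and LFWFs by projecting an instanton-induced Faddeev amplitude [8]. Power-law three-quark LFWFs have long been used as ansätze [9]. We know of no covariant derivation of an identity like Eq. (1) for $N\ge3$.

In this work we establish the following results for every $N\geq2$:

1. An exact LFWF–PDA identity for all helicity components, Eq. (12).
2. A necessary and sufficient condition for this identity, and the explicit covariant amplitude belonging to a prescribed PDA, Eq. (15).
3. The resulting GPD, Eq. (19), and a sharp bound valid beyond the model, Eq. (24).

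Several two-body ingredients are known. We use Nakanishi's representation [10], and the $N=2$, $\nu=1$ amplitude has the Wick–Cutkosky form [11]. Schwinger parameters were used for two-body transverse-momentum amplitudes in Ref. [12]. The invertibility of the two-body projection was shown in Ref. [13], and the two-body spectral density was expressed through the PDA in Ref. [2].

Section 2 sets up the amplitude and its projection. Section 3 derives the observables, and Section 4 treats specific hadrons.

## 2. The $N$-Body Algebraic Model: Formalism

### 2.1. Ansatz for the Covariant Amplitude

We work in Minkowski space, with $k^2=k^+k^--\mathbf k^2$. The hadron has momentum $P=\sum_ik_i$, with $\mathbf P=0$ and $P^2=m^2$. The constituent masses satisfy $M_i>0$ and $m<\sum_iM_i$. Antiquarks are described by charge-conjugate fields, and color factors are suppressed.

The covariant wave function is

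$$
\chi=\Big[\bigotimes_{i=1}^N\frac{\gamma\cdot k_i+M_i}{D_i}\Big]\,U\,V(D_1,\dots,D_N),\qquad D_i=M_i^2-k_i^2-i\epsilon .
\tag{2}
$$

The Dirac–flavor tensor $U$ is built from $\gamma$ matrices, $P$ and the hadron's polarization. For identical quarks one adds the permuted terms. The scalar vertex is

$$
V(D)=\int d\rho(y,\gamma)\Big[\sum_i\frac{D_i}{y_i}+\gamma\Big]^{-\nu},\qquad
\int(\min_iy_i)^\nu\,d|\rho|<\infty .
\tag{3}
$$

Here $\nu>0$, $\gamma\ge0$, $y_i>0$ and $\sum_iy_i=1$. The real measure $\rho$ may have either sign.

For $N=2$,

$$
y_1y_2\Big(\frac{D_1}{y_1}+\frac{D_2}{y_2}\Big)=\Lambda^2(y_1)-(k_1-y_1P)^2 ,
$$

so Eq. (3) is the usual Nakanishi representation. The ansatz of Ref. [1] is the case in which $\rho$ is concentrated at $\gamma=0$, with $y_1=(1-w)/2$. The special mass function chosen there thus makes $V$ homogeneous in $D_1$ and $D_2$. We take $\gamma=0$ as the definition of the algebraic model for every $N$.

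### 2.2. Light-Front Projection

Let $x_i=k_i^+/P^+$ and $X=\prod_ix_i$, and define

$$
E=\sum_i\frac{\mathbf k_i^2+M_i^2}{x_i}-m^2,\qquad E_0=\sum_i\frac{M_i^2}{x_i}-m^2 .
\tag{4}
$$

On the simplex $x_i>0$, $\sum_ix_i=1$, the Cauchy–Schwarz inequality gives $E\ge E_0\ge(\sum_iM_i)^2-m^2>0$.

The LFWF for helicities $h=(\lambda_1,\dots,\lambda_N)$ is obtained in two steps. Each leg of $\chi$ is contracted with $\sqrt{x_i}\,\bar u_{\lambda_i}\gamma^+/(2k_i^+)$, where $u_{\lambda_i}$ is an on-shell light-front spinor [14]. The minus components are then integrated out.

Since $(\gamma^+)^2=0$, we have $\bar u\gamma^+(\gamma\cdot k+M)=2k^+\bar u$ for any $k^-$. The spin structure therefore leaves the integral:

$$
\Psi_h=\mathcal N_h\,\psi,\qquad
\mathcal N_h=\Big[\bigotimes_i\sqrt{x_i}\,\bar u_{\lambda_i}\Big]U,\qquad
\psi=\int\prod_{i<N}\frac{d(P^+k_i^-)}{2\pi i}\,\frac{V(D)}{\prod_iD_i}.
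\tag{5}
$$

The numerator $\mathcal N_h$ is a polynomial of degree at most $N$ in the transverse momenta.

To evaluate $\psi$, we use

$$
L^{-\nu}=\frac{i^\nu}{\Gamma(\nu)}\int_0^\infty d\tau\,\tau^{\nu-1}e^{-i\tau L},\qquad
\frac{e^{-i\tau D_i/y_i}}{D_i}=i\int_{\tau/y_i}^\infty da_i\,e^{-ia_iD_i},
\tag{6}
$$

where $L$ is the bracket in Eq. (3).

At fixed $\epsilon$, each $1/D_i$ lies in $L^p(dk_i^-)$ for all $p>1$. By Young's inequality, $1/\prod_iD_i$ is then absolutely integrable in Eq. (5). The $\tau$ integral of the modulus is at most $(\min_iy_i/\epsilon)^\nu$. Hence the $\rho$, $\tau$ and $k_i^-$ integrals may be interchanged.

The $k_i^-$ integrals form a convolution of the Fourier transforms in Eq. (6). They set all products $a_ix_i$ equal to one number $\lambda$. Since $a_i>0$, the result vanishes unless all $x_i$ are positive.

Momentum conservation gives $\sum_iD_i/x_i=E$, so that $\sum_ia_iD_i=\lambda E$. The lower limits in Eq. (6) require $\lambda\ge\tau/\kappa$, where

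$$
\kappa(x,y)=\min_i\frac{y_i}{x_i}.
$$

The projection of $e^{-i\tau\sum_iD_i/y_i}/\prod_iD_i$ is therefore

$$
\frac{i}{X}\int_{\tau/\kappa}^\infty d\lambda\,e^{-i\lambda E}=\frac{e^{-i\tau E/\kappa}}{XE}.
$$

Integrating over $\tau$ and letting $\epsilon\to0$ by dominated convergence, we obtain

$$
\psi=\frac{R(x,E)}{XE},\qquad R(x,E)=\int d\rho(y,\gamma)\Big[\frac E\kappa+\gamma\Big]^{-\nu}.
\tag{7}
$$

Thus each spectral component is evaluated with all constituents on shell, except the one with the largest $x_i/y_i$. That constituent has $D_i=x_iE$.

This projection loses no information. To see it, let $\omega$ be the image of $d\rho\,\tau^{\nu-1}e^{-\tau\gamma}d\tau/\Gamma(\nu)$ under the map $a_i=\tau/y_i$. By Eq. (3), $|\omega|$ is finite on bounded sets. For positive $D_i$ and $E$,

$$
V(D)=\int e^{-a\cdot D}\,d\omega(a),\qquad
\frac{R(x,E)}E=\int_0^\infty d\lambda\,e^{-\lambda E}\;\omega\{a:\ a_i\le\lambda/x_i\ \text{for all }i\}.
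\tag{8}
$$

Suppose $R=0$ for all $x$ and all $E\ge E_0$. Uniqueness of the Laplace transform and right-continuity in $\lambda$ imply that every box in Eq. (8) has zero measure. The corners $(\lambda/x_i)$ fill the positive orthant. Hence $\omega=0$ and $V=0$.

## 3. Applications to Hadron Observables

### 3.1. Light-Front Wave Function

We use the measures $[dx]=\delta(1-\sum_ix_i)\prod_idx_i$ and $[d^2k]=\prod_{i<N}d^2\mathbf k_i/(16\pi^3)$. Transverse vectors are identified with complex numbers $k^1+ik^2$.

Write $E^{-s}=\int d\lambda\,\lambda^{s-1}e^{-\lambda E}/\Gamma(s)$. The Gaussian $e^{-\lambda\sum_i|\mathbf k_i|^2/x_i}$ has integral $X(16\pi^2\lambda)^{1-N}$. For a homogeneous polynomial $Q_j$ of degree $2j$, this gives

$$
\int[d^2k]\,\frac{Q_j}{E^s}=\frac{X}{(16\pi^2)^{N-1}}\,\frac{\Gamma(s-N+1-j)}{\Gamma(s)}\,\frac{\langle Q_j\rangle}{E_0^{\,s-N+1-j}},\qquad s>N-1+j .
\tag{9}
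$$

The average is computed by Wick's theorem from

$$
\langle\mathbf k_i\mathbf k_l^*\rangle=x_i\delta_{il}-x_ix_l,\qquad\langle\mathbf k_i\mathbf k_l\rangle=0 .
$$

The PDA of a reference helicity configuration $h_0$ is defined by $f\phi(x)=\int[d^2k]\,\Psi_{h_0}$, with $\int[dx]\,\phi=1$. The integral is taken with an upper cutoff on $E$, which is then removed. Homogeneous terms with zero Gaussian average vanish on each shell of constant $E$, so they do not contribute.

In the algebraic model, Eq. (7) becomes

$$
\psi=\frac{W(x)}{XE^{\nu+1}},\qquad W(x)=\int d\rho(y)\,\kappa(x,y)^\nu .
\tag{10}
$$

Put $\sigma=\nu+2-N$ and assume $\sigma>0$. Equation (9) yields

$$
f\phi=\frac{\Gamma(\sigma)\,W\,n}{(16\pi^2)^{N-1}\Gamma(\nu+1)\,E_0^\sigma},\qquad
n(x)=\sum_j\frac{\Gamma(\sigma-j)}{\Gamma(\sigma)}\,E_0^j\,\big\langle(\mathcal N_{h_0})_j\big\rangle .
\tag{11}
$$

Here $(\cdot)_j$ denotes the part of degree $2j$. The sum contains only terms with nonzero average, and these must have $j<\sigma$. If $\mathcal N_{h_0}$ is independent of the transverse momenta, then $n=\mathcal N_{h_0}$.

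Eliminating $W$ wherever $n\ne0$, we arrive at the central result:

$$
\boxed{\;\Psi_h=(16\pi^2)^{N-1}\,\frac{\Gamma(\nu+1)}{\Gamma(\sigma)}\,f\,\frac{E_0^\sigma}{X\,E^{\nu+1}}\;\Phi_h,\qquad \Phi_h=\phi(x)\,\frac{\mathcal N_h(x,\mathbf k)}{n(x)}.\;}
\tag{12}
$$

The spectral density has disappeared, and one PDA determines every helicity component.

For $N=2$ we have $\sigma=\nu$, $XE=\mathbf k^2+\Lambda^2$ and $XE_0=\Lambda^2$. Equation (1) is then the $h_0$ component of Eq. (12). The natural counterpart of the choice $\nu=1$ is $\nu=N-1$, which gives $\sigma=1$.

**Necessity of homogeneity.** Consider any vertex of the form (3). The transverse dependence of $\psi$ is a pure power $E^{-\nu'-1}$ exactly when

$$
R(x,sE)=s^{-\nu'}R(x,E)\qquad\text{for all }s\ge1 .
$$

The function $V(sD)-s^{-\nu'}V(D)$ is again of the form (3). Its image under Eq. (7) is $R(x,sE)-s^{-\nu'}R(x,E)$. Since the projection is injective,

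$$
\psi\,E^{\nu'+1}\ \text{is independent of the }\mathbf k_i
\quad\Longleftrightarrow\quad
V(sD)=s^{-\nu'}V(D)\ \text{for all }s>0 .
\tag{13}
$$

For $\nu'=\nu$, the limit $s\to0$ of $s^\nu V(sD)$ shows that $V$ equals its $\gamma=0$ part. The algebraic model therefore contains every vertex of the form (3) that obeys Eq. (12).

**Reconstruction of the vertex.** Equation (10) extends $W$ to the positive orthant as a homogeneous function of degree $-\nu$. Let $d\rho=\varrho(y)[dy]$, and extend $\varrho$ with degree $-\nu-N$. The substitution $b=sy$ gives

$$
\int_{b_i\ge x_i}d^Nb\,\varrho(b)=\int[dy]\,\varrho(y)\int_{1/\kappa}^\infty\frac{ds}{s^{\nu+1}}=\frac{W(x)}\nu .
\tag{14}
$$

Differentiating once in each variable, we find

$$
\boxed{\;\varrho=\frac{(-1)^N}{\nu}\,\frac{\partial^NW}{\partial x_1\cdots\partial x_N}.\;}
\tag{15}
$$

Conversely, prescribe $\phi$, define $W$ by Eq. (11), and define $\varrho$ by Eq. (15). Suppose that $W$ is of class $C^N$ in the open simplex and that

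$$
\int[dy]\,(\min_iy_i)^\nu|\varrho|<\infty,\qquad(\min_iy_i)^\nu\,W(y)\to0\ \text{ as }\min_iy_i\to0 .
\tag{16}
$$

Integrate Eq. (15) over the box $x_i\le b_i\le T$. The result is $W(x)/\nu$ plus signed values of $W/\nu$ at the other corners. These vanish as $T\to\infty$, by homogeneity and the second condition. Hence Eq. (14) holds, and the vertex reproduces $\phi$. By injectivity, no other vertex of the model with the same $U$ and $\nu$ does so.

The conditions (16) are met under the following two assumptions:

- $\phi$ is a finite sum of terms $g(x)\prod_ix_i^{p_i}$, with all $p_i>0$ and $g$ of class $C^N$ on the closed simplex.
- $n$ is a smooth function without zeros on the closed simplex, times at most $N-2$ nonzero linear forms with non-negative coefficients.

To verify this, note that $E_0$ is bounded above and below by constant multiples of $\sum_iM_i^2/x_i$. Applying the operators $x_i\partial_i$ therefore changes the bound on each factor of $W$ only by a constant. Since $\partial_1\cdots\partial_N=X^{-1}\prod_i(x_i\partial_i)$ and $\sigma+N-2=\nu$,

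$$
|W|+X|\varrho|\le\text{const}\times(\min_ix_i)^{-\nu}\sum_{\rm terms}\prod_ix_i^{p_i}.
$$

This implies Eq. (16). All PDAs used in Ref. [1] satisfy the first assumption, as does $X$ times any polynomial.

### 3.2. Generalized Parton Distributions

Let quark 1 be struck, and take $0\le\xi<x<1$. The overlap representation [15] gives its contribution to the matrix element of the light-ray vector current as

$$
\mathcal H=(1-\xi^2)^{1-N/2}\sum_h\int[dx][d^2k]\,\delta(x-x_1)\,\Psi_h^{\rm out\,*}\,\Psi_h^{\rm in}.
\tag{17}
$$

For spin zero, $\mathcal H$ is the GPD. For nonzero spin, the GPDs are linear combinations of its hadron-helicity matrix elements.

The struck quark enters the incoming ($+$) and outgoing ($-$) wave functions with

$$
x_\pm=\frac{x\pm\xi}{1\pm\xi},\qquad
\mathbf k_\pm=\mathbf k\mp\tfrac12(1-x_\pm)\boldsymbol\Delta,\qquad
\boldsymbol\Delta^2=-(1-\xi^2)t-4\xi^2m^2 .
$$

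The spectators have fractions $(1-x_\pm)z_i$ and momenta $\boldsymbol\ell_i-z_i\mathbf k_\pm$, where $\sum_{i\ge2}z_i=1$ and $\sum_{i\ge2}\boldsymbol\ell_i=0$. The variables $z_i$ and $\boldsymbol\ell_i$ are the same in both states.

With $Z=\prod_{i\geq2}z_i$ and $\Lambda_\pm^2=x_\pm(1-x_\pm)E_{0,\pm}$, we have

$$
\frac{E_0^\sigma}{XE^{\nu+1}}\bigg|_\pm=\frac{x_\pm^{N-2}\Lambda_\pm^{2\sigma}}{Z\,A_\pm^{\nu+1}},\qquad
A_\pm=|\mathbf k_\pm|^2+x_\pm\sum_{i\ge2}\frac{|\boldsymbol\ell_i|^2}{z_i}+\Lambda_\pm^2 .
$$

We combine the two denominators with a Feynman parameter $u$, writing $\bar u=1-u$. Define

$$
\mathbf q=u\mathbf k_++\bar u\mathbf k_-,\qquad
\boldsymbol\delta=\mathbf k_--\mathbf k_+=\frac{1-x}{1-\xi^2}\,\boldsymbol\Delta,\qquad
x_u=ux_++\bar ux_- .
$$

Then

$$
uA_++\bar uA_-=|\mathbf q|^2+x_u\sum_{i\ge2}\frac{|\boldsymbol\ell_i|^2}{z_i}+\mathbb M^2,\qquad
\mathbb M^2=u\Lambda_+^2+\bar u\Lambda_-^2+u\bar u\,\boldsymbol\delta^2 .
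\tag{18}
$$

Let $Q_j$ be the part of $\sum_h\Phi_h^{\rm out\,*}\Phi_h^{\rm in}$ of degree $2j$ in $(\mathbf q,\boldsymbol\ell)$. The longitudinal measure is $(1-x)^{N-2}[dz]$. The transverse integrals are done as in Eq. (9), now with Gaussian volume $Zx_u^{2-N}/(16\pi^2)^{N-1}$. With $p=2\nu+3-N$, the result is

$$
\begin{aligned}
\mathcal H={}&\frac{(16\pi^2)^{N-1}f^2}{\Gamma(\sigma)^2}\,(x_+x_-)^{N-2}\,[(1-x_+)(1-x_-)]^{N/2-1}\\
&\times\int\frac{[dz]}{Z}\,(\Lambda_+\Lambda_-)^{2\sigma}\int_0^1du\,\frac{(u\bar u)^\nu}{x_u^{N-2}}\sum_j\frac{\Gamma(p-j)\,\langle Q_j\rangle_u}{(\mathbb M^2)^{p-j}} .
\end{aligned}
\tag{19}
$$

The nonzero contractions are $\langle|\mathbf q|^2\rangle_u=1$ and $\langle\boldsymbol\ell_i\boldsymbol\ell_l^*\rangle_u=(z_i\delta_{il}-z_iz_l)/x_u$. Convergence of the transverse integrals requires $j<p$. This is automatic for $\nu\ge N-1$, because $j\le N$.

All $2(N-1)$ transverse integrations have been performed. There remain one Feynman integral and $N-2$ integrals over the PDA.

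### 3.3. Kinematic Limits and Spatial Structure

**1. Parton distribution functions.** Equations (9) and (12) give the joint density of the momentum fractions,

$$
\mathcal P(x)=\frac{C f^2}{XE_0^{N-1}}\sum_j\frac{\Gamma(p-j)}{\Gamma(p)}\,E_0^j\,\Big\langle\Big(\sum_h|\Phi_h|^2\Big)_j\Big\rangle,\qquad
C=\frac{(16\pi^2)^{N-1}\Gamma(\nu+1)^2\,\Gamma(p)}{\Gamma(\sigma)^2\,\Gamma(2\nu+2)} .
\tag{20}
$$

The PDFs are its marginals. If the valence state saturates the norm, $\int[dx]\,\mathcal P=1$ fixes $f$.

**2. Elastic form factors.** The contribution of quark 1 is $F(t)=\int_0^1dx\,\mathcal H(x,0,t)$. At $\xi=0$, Eq. (18) gives $\mathbb M^2=x(1-x)E_0-u\bar u(1-x)^2t$. The mean of $u\bar u$ with weight $(u\bar u)^\nu$ is $(\nu+1)/(4\nu+6)$.

A component with a momentum-independent numerator and density $\mathcal P_{h_0}$ therefore contributes

$$
6F'(0)\big|_{h_0}=\frac{3p(\nu+1)}{2\nu+3}\int[dx]\,\mathcal P_{h_0}(x)\,\frac{1-x_1}{x_1E_0}
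\tag{21}
$$

to the squared radius. The other components follow by differentiating Eq. (19).

**3. Impact-parameter distributions.** Define

$$
\tilde\Psi_h=\int[d^2k]\,e^{i\sum_i\mathbf k_i\cdot\mathbf b_i}\,\Psi_h,\qquad
B^2=\sum_ix_i\mathbf b_i^2-\Big(\sum_ix_i\mathbf b_i\Big)^2 .
$$

The Fourier transform of the Gaussian used in Eq. (9) supplies a factor $e^{-B^2/4\lambda}$. For $B>0$, we obtain

$$
\tilde\Psi_h=f\,\Phi_h(x,-i\nabla_b)\,\mathcal K_\sigma\big(B\sqrt{E_0}\big),
\tag{22}
$$

where

$$
\mathcal K_\sigma(\zeta)=\frac1{\Gamma(\sigma)}\int_0^\infty ds\,s^{\sigma-1}e^{-s-\zeta^2/4s}=\frac{2(\zeta/2)^\sigma K_\sigma(\zeta)}{\Gamma(\sigma)} .
\tag{23}
$$

Impact-parameter GPDs are proportional to marginals of $\sum_h|\tilde\Psi_h|^2$. For $\nu=N-1$, the profile is $\zeta K_1(\zeta)$ for every $N$.

**4. A sharp bound beyond the model.** Take any nonzero $\rho\ge0$ in Eq. (3), with arbitrary dependence on $\gamma$. Assume that $\mathcal N_{h_0}$ is positive and momentum independent. The identity

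$$
\frac1{E\,(E+\kappa\gamma)^\nu}=\nu\int_0^1\frac{v^{\nu-1}\,dv}{(E+v\kappa\gamma)^{\nu+1}}
$$

turns Eq. (7) into a positive mixture of algebraic LFWFs. In each of them $E_0$ is replaced by $E_0+c$, with $c=v\kappa\gamma\ge0$. Therefore

$$
\tilde\Psi_{h_0}=f\phi\int d\pi_x(c)\,\mathcal K_\sigma\big(B\sqrt{E_0+c}\big).
$$

Evaluation at $B=0$ shows that $\pi_x$ is a probability measure. By Eq. (23), $\mathcal K_\sigma$ is strictly decreasing, so

$$
0<\tilde\Psi_{h_0}(x,\mathbf b)\le f\phi(x)\,\mathcal K_\sigma\big(B\sqrt{E_0}\big).
\tag{24}
$$

Equality holds at a point with $B>0$ if and only if $\rho$ is concentrated at $\gamma=0$. At fixed $f\phi$ and $\nu$, the algebraic model thus bounds this component's impact-parameter density, PDF and probability from above.

## 4. Results

The spin factors follow from the Lepage–Brodsky spinor products [14],

$$
\sqrt{x_ix_l}\;\bar u_\lambda(k_i)u_\lambda(k_l)=\mu_{il},\qquad
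\sqrt{x_ix_l}\;\bar u_\downarrow(k_i)u_\uparrow(k_l)=-\mathbf r_{il},\qquad
\sqrt{x_ix_l}\;\bar u_\uparrow(k_i)u_\downarrow(k_l)=\mathbf r_{il}^*,
$$

where $\mu_{il}=x_lM_i+x_iM_l$ and $\mathbf r_{il}=x_l\mathbf k_i-x_i\mathbf k_l$.

Let $\mathcal C$ be the charge-conjugation matrix. Up to a common phase, a pair coupled by $\gamma_5\mathcal C$ contributes

$$
S_{\uparrow\downarrow}=-S_{\downarrow\uparrow}=\mu_{il},\qquad S_{\uparrow\uparrow}=-\mathbf r_{il}^*,\qquad S_{\downarrow\downarrow}=-\mathbf r_{il}.
\tag{25}
$$

A leg coupled to $u(P,\uparrow)$ contributes

$$
a_\uparrow(i)=a_i\equiv M_i+x_im,\qquad a_\downarrow(i)=-\mathbf k_i .
\tag{26}
$$

Such factors are familiar from light-front quark models [16].

### 4.1. Pseudoscalar Mesons

For $U=\gamma_5\mathcal C$ we have $n=\mu\equiv\mu_{12}$ and $\mathbf r_{12}=\mathbf k$. Hence

$$
\sum_h\Phi_h^{\rm out\,*}\Phi_h^{\rm in}=2\phi(x_+)\phi(x_-)\Big[1+\frac{\mathbf k_+\cdot\mathbf k_-}{\mu_+\mu_-}\Big].
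$$

Up to a term odd in $\mathbf q$, $\mathbf k_+\cdot\mathbf k_-=\mathbf q^2-u\bar u\boldsymbol\delta^2$. Equation (19) becomes

$$
\mathcal H=\frac{32\pi^2f^2\,\Gamma(2\nu+1)}{\Gamma(\nu)^2}\,\phi(x_+)\phi(x_-)\,(\Lambda_+\Lambda_-)^{2\nu}
\int_0^1\frac{du\,(u\bar u)^\nu}{(\mathbb M^2)^{2\nu+1}}\Big[1+\frac{\mathbb M^2/(2\nu)-u\bar u\boldsymbol\delta^2}{\mu_+\mu_-}\Big].
\tag{27}
$$

The first term in the bracket is the GPD of Refs. [1,3]. Ref. [1] writes $\boldsymbol\Delta^2=-t$, which is exact at $\xi=0$. The second term comes from the aligned helicities.

As a check, take $\nu=1$, $m=0$ and $M_1=M_2=M$. The logarithmic slope of Eq. (27) in $\boldsymbol\delta^2$ is $-3/(5M^2)$ without the second term and $-2/(3M^2)$ with it. Both values agree with Ref. [4].

A pseudovector amplitude is included by taking

$$
U=\Big[1+\eta\,\frac{\gamma\cdot P}{M_1+M_2}\Big]\gamma_5\mathcal C .
$$

Inserting $\gamma\cdot P+m=\sum_su(P,s)\bar u(P,s)$ and the spinor products above gives

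$$
\mathcal N_{\uparrow\downarrow}=\mu+\eta\,\frac{M_1M_2+x_1x_2m^2-\mathbf k^2}{M_1+M_2},\qquad
\mathcal N_{\uparrow\uparrow}=-(1+\eta)\,\mathbf k^* .
\tag{28}
$$

The coefficient of $\mathbf k^2$ is twice that implied by Eq. (14b) of Ref. [4]. For $\nu>1$, Eq. (11) gives

$$
n=\mu+\eta\,\frac{M_1M_2+x_1x_2m^2-\Lambda^2/(\nu-1)}{M_1+M_2}.
\tag{29}
$$

Equations (12), (28) and (29) are an exact LFWF–PDA relation with both amplitudes and arbitrary masses. No chiral limit or additional prescription is needed.

Signed spectral densities are essential for heavy quarkonia. For $N=2$, $\nu=1$ and $\rho\ge0$, Eq. (10) implies $W(0^+)\ge\frac12W(\frac12)$. For $\eta=0$, equal masses and $\phi\propto x(1-x)e^{-c[1-4x(1-x)]}$, however,

$$
\frac{W(0^+)}{W(1/2)}=\frac{e^{-c}}{1-m^2/(4M^2)} .
$$

With the inputs of Ref. [2], this is about $0.30$ for $\eta_c$ and $0.013$ for $\eta_b$. Both spectral densities must therefore change sign.

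### 4.2. Baryons: Heavy–Light Sector

For $\Lambda_Q$, let quark 1 have mass $M_Q$, and let quarks 2 and 3 be a $ud$ pair with common mass $M$. We choose

$$
U=u(P,\uparrow)_1\,(\gamma_5\mathcal C)_{23},\qquad h_0=\uparrow\uparrow\downarrow .
$$

Then $n=a_1\mu_1$, where $\mu_1=M(1-x_1)$. This $n$ satisfies the second assumption of Sec. 3.1. Every PDA that satisfies the first and is symmetric in $x_2,x_3$ is therefore realized.

For $\nu=2$, Eq. (12) reads

$$
\Psi_h=2(16\pi^2)^2f\,\frac{E_0}{XE^3}\,\Phi_h,\qquad
\Phi_h=\phi\,\frac{a_{\lambda_1}(1)\,S_{\lambda_2\lambda_3}}{a_1\mu_1}.
\tag{30}
$$

Write $\mathbf r_1=\mathbf r_{23}$. The contractions are

$$
\langle|\mathbf k_1|^2\rangle=x_1(1-x_1),\qquad
\langle|\mathbf r_1|^2\rangle=x_2x_3(1-x_1),\qquad
\langle\mathbf k_1\mathbf r_1^*\rangle=0 .
$$

In Eq. (20), $C=(16\pi^2)^2/5$, and the weights for $j=0,1,2$ are $1$, $E_0/3$ and $E_0^2/6$. We obtain

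$$
\mathcal P=\frac{2Cf^2}{XE_0^2}\,\frac{\phi^2\,G_1}{a_1^2\mu_1^2},
\tag{31}
$$

$$
G_1=a_1^2\mu_1^2+\frac{E_0}3(1-x_1)\big(\mu_1^2x_1+a_1^2x_2x_3\big)+\frac{E_0^2}6X(1-x_1)^2 .
\tag{32}
$$

### 4.3. Baryons: The Nucleon

We now set all masses equal to $M$. We attach the flavor factor $u(ud-du)$ to the vertex of Sec. 4.2 and sum over cyclic permutations. The $uud$ component has two terms, in which quark 1 or quark 2 is the unpaired one.

Define $\mu_2=M(1-x_2)$, $\mathbf r_2=\mathbf r_{13}$ and

$$
\alpha=\frac{\phi(x_1,x_2,x_3)}{a_1\mu_1},\qquad\beta=\frac{\phi(x_2,x_1,x_3)}{a_2\mu_2}.
$$

The first equality of Eq. (30) then holds with the following numerators.

| $h$ | $\Phi_h$ | $h$ | $\Phi_h$ |
|---|---|---|---|
| $\uparrow\downarrow\uparrow$ | $\alpha a_1\mu_1-\beta\,\mathbf k_2\mathbf r_2^*$ | $\uparrow\downarrow\downarrow$ | $\alpha a_1\mathbf r_1+\beta\mu_2\mathbf k_2$ |
| $\downarrow\uparrow\uparrow$ | $\beta a_2\mu_2-\alpha\,\mathbf k_1\mathbf r_1^*$ | $\downarrow\uparrow\downarrow$ | $\alpha\mu_1\mathbf k_1+\beta a_2\mathbf r_2$ |
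| $\uparrow\uparrow\downarrow$ | $-\alpha a_1\mu_1-\beta a_2\mu_2$ | $\downarrow\downarrow\uparrow$ | $-\alpha\mu_1\mathbf k_1-\beta\mu_2\mathbf k_2$ |
| $\uparrow\uparrow\uparrow$ | $\alpha a_1\mathbf r_1^*+\beta a_2\mathbf r_2^*$ | $\downarrow\downarrow\downarrow$ | $-\alpha\,\mathbf k_1\mathbf r_1-\beta\,\mathbf k_2\mathbf r_2$ |

Because $\langle\mathbf k_2\mathbf r_2^*\rangle=0$, the $u^\uparrow u^\downarrow d^\uparrow$ component integrates to $f\phi$. Thus $\phi$ is the usual leading-twist nucleon PDA. It fixes all the three-quark amplitudes classified in Ref. [17], with $L_z=0,\pm1,2$.

This vertex realizes the PDAs of Sec. 3.1 that are symmetric under $x_2\leftrightarrow x_3$. They include the asymptotic form $120X$ and the Bolz–Kroll form $60X(1+3x_1)$ [18].

The interference terms in Eq. (20) require

$$
\langle\mathbf r_1\mathbf r_2^*\rangle=X,\qquad
\langle\mathbf k_2\mathbf r_1^*\rangle=x_2x_3,\qquad
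\langle\mathbf k_1\mathbf r_2^*\rangle=x_1x_3,\qquad
\langle\mathbf k_1\mathbf k_2^*\rangle=-x_1x_2 .
$$

Summing over the table gives

$$
\mathcal P=\frac{2Cf^2}{XE_0^2}\big(\alpha^2G_1+\beta^2G_2+\alpha\beta\,G_{12}\big).
\tag{33}
$$

Here $G_2$ is $G_1$ with $1\leftrightarrow2$, and

$$
\begin{aligned}
G_{12}={}&a_1a_2\mu_1\mu_2+\frac{E_0}3\big(a_1a_2X+a_1\mu_2x_2x_3+a_2\mu_1x_1x_3-\mu_1\mu_2x_1x_2\big)\\
&+\frac{E_0^2}6X(x_3-x_1x_2).
\end{aligned}
\tag{34}
$$

The $d$-quark PDF is the $x_3$ marginal of $\mathcal P$, and the $u$-quark PDF is twice the $x_1$ marginal. At $x_i=1/3$ and $E_0\to0$, the three surviving weights are in the ratio $1:1:4$, as in the SU(6) quark model.

### 4.4. States of Spin $N/2$

For any $N$, take $U=\bigotimes_iu(P,\uparrow)$. Then $\mathcal N_h=\prod_ia_{\lambda_i}(i)$. For the all-up configuration, $n=\prod_ia_i$ is positive on the closed simplex.

Every PDA satisfying the first assumption of Sec. 3.1 is thus realized, subject to permutation symmetry for identical quarks. Equation (12) then gives all $2^N$ helicity components. This covers transversely polarized vector mesons, decuplet baryons, and spin-2 tetraquark and spin-5/2 pentaquark configurations.

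## 5. Conclusions

The LFWF–PDA identity of the algebraic model expresses the homogeneity of the vertex in the constituent virtualities. This property is necessary and sufficient within the class (3), and it makes sense for any number of constituents. A prescribed PDA then fixes the covariant vertex, all helicity components, the DGLAP-region GPDs and their kinematic limits. The meson formulas of Ref. [1] are the two-body, helicity-zero case.

These statements are exact for the amplitudes (2) and (3), which remain a model of QCD. The quark masses are constant, and $U$ does not depend on relative momenta. For $N\ge3$, the vertex has no explicit dependence on pair virtualities, such as a diquark pole. As in Ref. [1], the ERBL region is not constructed. Nucleon PDAs without the $x_2\leftrightarrow x_3$ symmetry require further Dirac structures. No fit to data has been attempted.
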